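\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{Main}{Theorem}

\def\TA{{\bf TA}}
\def\TBo{{\bf TB1}}
\def\TBt{{\bf TB2}}
\def\N{\mathbb{N}}
\def\cL{\mathcal{L}}

\begin{document}

\title[A counting proof of Willis's theorem]{A Counting Proof that Minimizing and Tidy Subgroups Coincide for Endomorphisms of Totally Disconnected Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Willis states that a compact, open subgroup $U$ of a totally disconnected, locally compact group minimizes the index $[\alpha(U):\alpha(U)\cap U]$ exactly when it is tidy for the endomorphism $\alpha$. A short, self-contained proof is given. The tidying procedures on which earlier proofs depend are replaced by a single count of cosets.
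\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Tidy subgroups and the scale were introduced for automorphisms by G.\,A.\,Willis in~\cite{Wi94}. He proved in~\cite{Wi01} that the tidy subgroups are precisely the minimizing ones, and extended that theorem to endomorphisms in~\cite{Wi15}. A second approach, through group actions on graphs, is due to R.\,G.\,M\"oller~\cite{Mo} for automorphisms and to T.\,P.\,Bywaters and S.\,Tornier~\cite{BT} for endomorphisms.

Both proofs for endomorphisms rest on a \emph{tidying procedure}, which builds a tidy subgroup out of an arbitrary compact, open one. In~\cite{Wi15} a subgroup that is tidy above is combined with a certain compact group. The result has to be factored, and its displacement index followed through each stage of the construction, which requires several criteria concerning bounded orbits. The converse implication is then derived from a further theorem, that the intersection of two tidy subgroups is tidy. In~\cite{BT} a graph is shown to have a quotient with a regular rooted tree as a component, and the tidy subgroup is obtained from the stabilizer of the root.

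The present paper proves the theorem, for all endomorphisms of all totally disconnected, locally compact groups, without a tidying procedure. A minimizing subgroup $U$ is compared with \emph{any} compact, open subgroup $W$ containing those orbits that lie in $U$ in the distant past and the distant future. It does not matter whether $W$ is tidy, or how large its displacement index is. The definition of the scale gives lower bounds for certain indices in $W$, and these bounds force the orbits to lie in $U$ at all times. Graphs, criteria for bounded orbits and intersections of tidy subgroups are not needed. The earlier procedures remain the way to \emph{find} a tidy subgroup in a given group, a problem not addressed here.

The counting argument just described, Proposition~\ref{prop:count}, is the step that appears to be new. The other steps are short forms of known arguments and are proved in full. The subgroups $U_{\pm n}$ and $\cL_U$, the identity~\eqref{eq:shift}, the relative compactness of $\cL_U$ and the criterion in Lemma~\ref{lem:below} all come from \cite[Sections 3, 4 and 6]{Wi15}. Section~\ref{sec:converse} uses the comparison of growth rates that underlies M\"oller's limit formula \cite[Theorem~7.7]{Mo}; see also \cite[Section~8]{Wi15}. The indices $[U:U_{-n}]$ counted below are those that define topological entropy, whose relation to the scale is derived from Willis's theory in~\cite{BDG,GV}.

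\section{The main theorem and an outline of its proof}
\label{sec:outline}

Fix a totally disconnected, locally compact group $G$ and a continuous homomorphism $\alpha:G\to G$. The set $\N$ includes $0$, and $\alpha^{-n}$ denotes inverse image under $\alpha^n$. By van Dantzig's theorem~\cite{vD}, every identity neighbourhood in $G$ contains a compact, open subgroup. No other result about totally disconnected groups is assumed.

\begin{definition}
The \emph{displacement index} of a compact, open subgroup $U$ is the positive integer $d(U)=[\alpha(U):\alpha(U)\cap U]$. The least value of $d$ is the \emph{scale} $s=s(\alpha)$, and $U$ is \emph{minimizing} if $d(U)=s$.
\end{definition}

\begin{Main}[Willis \cite{Wi15}]
Let $U$ be a compact, open subgroup of $G$, and put
\begin{align*}
U_+&=\{x_0\mid \{x_n\}_{n\in\N}\subset U\text{ and }\alpha(x_{n+1})=x_n\text{ for all }n\in\N\},\\
U_-&=\{x\in U\mid \alpha^n(x)\in U\text{ for all }n\in\N\}.
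\end{align*}
Then $U$ is minimizing if and only if the following three conditions hold:
\begin{description}
\item[TA] $U=U_+U_-$;
\item[TB1] the group $U_{++}=\bigcup_{n\in\N}\alpha^n(U_+)$ is closed;
\item[TB2] the index $[\alpha^{n+1}(U_+):\alpha^n(U_+)]$ is the same for all $n\in\N$.
\end{description}
When they hold, $s(\alpha)=[\alpha(U_+):U_+]$.
\end{Main}

As in~\cite{Wi15}, \emph{tidy above} refers to \TA, \emph{tidy below} to \TBo\ and \TBt\ together, and \emph{tidy} to all three. A minimizing subgroup is shown to be tidy above in Section~\ref{sec:above}, by comparing it with some of its own subgroups. Section~\ref{sec:L} supplies the subgroup $W$, and comparison with $W$ yields tidiness below in Section~\ref{sec:below}. The converse is proved in Section~\ref{sec:converse}. Section~\ref{sec:further} records two consequences and is not part of the proof.

For any subgroups $A$ and $B$ of $G$, write
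$$
|A:B|=[A:A\cap B].
$$
This is the number of left cosets of $B$ needed to cover $A$. It is therefore non-decreasing in $A$, non-increasing in $B$, and finite if $A$ has compact closure and $B$ is open. Covering $A$ by cosets of $B$, and each of those by cosets of $C$, gives
\begin{equation}
\label{eq:triangle}
|A:C|\leq |A:B|\,|B:C|.
\end{equation}
Equality holds if $A\cap C\leq B\leq A$, for then $A\cap C=B\cap C$ and \eqref{eq:triangle} is the usual multiplicativity of the index. Two elements lie in the same coset of $\alpha^{-n}(B)$ exactly when their images under $\alpha^n$ lie in the same coset of $B$. Hence
\begin{equation}
\label{eq:image}
|\alpha^n(A):B|=|A:\alpha^{-n}(B)|\quad\text{and so}\quad |\alpha^n(A):\alpha^n(B)|\leq|A:B|.
\end{equation}

Two standard topological facts will also be used.

\begin{lemma}
\label{lem:top}
\begin{enumerate}
\item\label{top:closed} A subgroup $H$ of $G$ is closed if $H\cap U$ is closed for some open subgroup $U$.
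\item\label{top:baire} A compact subgroup $K$ that is covered by a non-decreasing sequence of closed subgroups $H_n$ is contained in one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{top:closed}) The left cosets of $U$ partition $G$ into open sets, and $H$ meets each of them in the empty set or in a translate of $H\cap U$.

(\ref{top:baire}) By Baire's theorem, some $K\cap H_n$ has non-empty interior in $K$. This subgroup and all later ones are then open in $K$, and compactness applies.
\end{proof}

\section{Minimizing subgroups are tidy above}
\label{sec:above}

The groups $U_-$ and $U_+$ are approximated by the groups of first points and of last points of finite orbit segments in $U$.

\begin{definition}
For a compact, open subgroup $U$ and $n\in\N$, put
$$
U_{-n}=\bigcap_{j=0}^n\alpha^{-j}(U)\quad\text{and}\quad U_n=\alpha^n(U_{-n}).
$$
\end{definition}

These are compact subgroups of $U$, and $U_{-n}$ is open.

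\begin{lemma}
\label{lem:basic}
The sequences $\{U_{-n}\}_{n\in\N}$ and $\{U_n\}_{n\in\N}$ are non-increasing, with intersections $U_-$ and $U_+$ respectively. Moreover, $\alpha(U_-)\leq U_-$ and $U\cap\alpha(U_+)=U_+$.
\end{lemma}
\begin{proof}
The claims about $U_{-n}$ and $U_-$ are clear, as is $U_+\leq U_n$. Since $\alpha(U_{-n-1})\leq U_{-n}$, we have $U_{n+1}\leq U_n$. Suppose that $x\in\bigcap_{n\in\N} U_n$. For each $n$, the sequences $\{x_j\}\in U^{\N}$ with $x_0=x$ and $\alpha(x_{j+1})=x_j$ for $j<n$ form a non-empty closed set. These sets are nested and $U^{\N}$ is compact, so they have a common point and $x\in U_+$.

Finally, a sequence as in the definition of $U_+$ remains one when $x_0$ is deleted, and also when $\alpha(x_0)$ is prefixed to it, provided that $\alpha(x_0)\in U$. Hence $U\cap\alpha(U_+)=U_+$.
\end{proof}

In particular, $U_+$ and $U_-$ are compact, and $U_+$ is a subgroup of finite index in $\alpha(U_+)$. The next lemma is the means by which the minimality of $s$ is exploited.

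\begin{lemma}
\label{lem:growth}
Every compact, open subgroup $U$ satisfies
$$
s^{\,n-m}\leq[U_{-m}:U_{-n}]\leq d(U)^{n-m}\qquad(0\leq m\leq n).
$$
Both inequalities are therefore equalities if $U$ is minimizing.
\end{lemma}
\begin{proof}
Since $U_{-j-k}=U_{-j}\cap\alpha^{-j}(U_{-k})$, it follows from~\eqref{eq:image} that
\begin{equation}
\label{eq:shift}
[U_{-j}:U_{-j-k}]=|U_j:U_{-k}|\qquad(j,k\in\N).
\end{equation}
Also by~\eqref{eq:image}, $d(V)=[V:V_{-1}]$ for every compact, open subgroup $V$. Hence
$$
s\leq d(U_{-j})=[U_{-j}:U_{-j-1}]=|U_j:U_{-1}|\leq[U:U_{-1}]=d(U).
$$
Take the product over $m\leq j<n$.
\end{proof}

\begin{proposition}
\label{prop:above}
If $U$ is minimizing, then $U=U_+U_-$.
\end{proposition}
\begin{proof}
By~\eqref{eq:shift} and Lemma~\ref{lem:growth},
$$
|U_n:U_{-n}|=[U_{-n}:U_{-2n}]=s^n=[U:U_{-n}],
$$
so that $U_n$ meets every left coset of $U_{-n}$ in $U$. For $u\in U$, the compact sets $U_n\cap uU_{-n}$ are thus non-empty and nested. Their intersection $U_+\cap uU_-$ is then non-empty, which means that $u\in U_+U_-$.
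\end{proof}

\section{A compact, open subgroup that contains the returning $\alpha$-orbits}
\label{sec:L}

The following variant of an example in \cite[Section~6]{Wi15} shows that tidiness below cannot be obtained by comparing $U$ with its own subgroups only.

\begin{example}
Let $\alpha$ be the left shift on $G=F_p^{\N}$ and let $U=\{g\in G\mid g_0=0\}$. Then $d(U)=p$, $U_+=U$ and $U_-$ is trivial. No open subgroup $V$ of $U$ satisfies $\alpha(V)\leq V$, and so each has $d(V)\geq p$. Nevertheless $d(G)=1$, and \TBt\ fails for $U$.
\end{example}

In the example there are orbits that leave $U$ and later return to it for good. Such orbits are collected in the following subgroup, taken from \cite[Section~4]{Wi15}.

\begin{definition}
For a compact, open subgroup $U$, put
$$
U_{--}=\bigcup_{n\in\N}\alpha^{-n}(U_-)\quad\text{and}\quad \cL_U=U_{++}\cap U_{--}.
$$
\end{definition}

Both $U_{++}$ and $U_{--}$ are increasing unions of subgroups, so $\cL_U$ is a subgroup. It contains $U_+\cap U_-$. The next proof condenses Willis's argument that $\cL_U$ has compact closure.

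\begin{proposition}
\label{prop:L}
For every compact, open subgroup $U$, the group $\cL_U$ satisfies $\alpha(\cL_U)=\cL_U$ and is contained in a compact, open subgroup of $G$.
\end{proposition}
\begin{proof}
The group $\cL_U$ is the increasing union of the groups $A_n=\alpha^n(U_+)\cap U_{--}$. Since $\alpha^{-1}(U_{--})=U_{--}$, we have $\alpha(A_n)=A_{n+1}$, and hence $\alpha(\cL_U)=\cL_U$.

As $[A_1:A_0]\leq[\alpha(U_+):U_+]<\infty$, there is a finite set $F\subseteq A_1$ with $A_1=FA_0$. As $F\subseteq U_{--}$, there is $N$ such that $\alpha^n(F)\subseteq U_-$ for all $n\geq N$. For these $n$,
$$
A_{n+1}=\alpha^n(F)A_n\subseteq U_-A_n.
$$
By induction, $\cL_U$ is contained in the compact set $U_-\alpha^N(U_+)$.

Consequently $\cL_U$ meets only finitely many left cosets of $U$, and the intersection $V=\bigcap_{x\in\cL_U}xUx^{-1}$ has only finitely many distinct terms. Thus $V$ is a compact, open subgroup normalized by $\cL_U$. The subgroup $\cL_UV$ is a finite union of cosets of $V$, and so is compact and open.
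\end{proof}

\section{Minimizing subgroups are tidy below}
\label{sec:below}

Let $U$ be minimizing and let $W$ be a compact, open subgroup containing $\cL_U$. By Lemma~\ref{lem:growth}, the groups $W_{-n}$ shrink at least as fast as the groups $U_{-n}$. It will be seen that $W_{-n}$ nonetheless contains a subgroup of bounded index in $U_{-n}$. This leaves room in $W_{-n}$, and hence in $\cL_U$, to meet only boundedly many cosets of~$U_{-n}$.

\begin{proposition}
\label{prop:count}
If $U$ is minimizing, then $\cL_U\leq U_-$.
\end{proposition}
\begin{proof}
Write $\cL=\cL_U$ and use Proposition~\ref{prop:L} to choose a compact, open subgroup $W\geq\cL$. Since $\alpha(\cL)=\cL$, we have $\cL\leq W_{-n}$ for all $n\in\N$. The compact groups $U_m\cap U_{-m}$ decrease to $U_+\cap U_-$, which lies in the open set $W$. Hence we may fix $m$ with $U_m\cap U_{-m}\leq W$. Then
\begin{equation}
\label{eq:sandwich}
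W_{-m}\cap U_{-n-m}\ \leq\ W_{-n}\ \leq\ W_{-m}\qquad(n\geq m).
\end{equation}
Indeed, let $x\in W_{-m}\cap U_{-n-m}$. If $0\leq j\leq m$, then $\alpha^j(x)\in W$ because $x\in W_{-m}$. If $m<j\leq n$, then $\alpha^j(x)\in U_j\cap U_{-m}\leq W$ because $x\in U_{-j-m}$.

By~\eqref{eq:sandwich}, the case of equality in~\eqref{eq:triangle} applies to $W_{-m}$, $W_{-n}$ and $U_{-n-m}$. Using Lemma~\ref{lem:growth} for $W$ in the first step and for $U$ in the last, we obtain
\begin{align*}
s^{\,n-m}\,|\cL:U_{-n-m}|&\leq[W_{-m}:W_{-n}]\,|W_{-n}:U_{-n-m}|=|W_{-m}:U_{-n-m}|\\
&\leq|W:U|\,[U:U_{-n-m}]=|W:U|\,s^{\,n+m}.
\end{align*}
Thus the groups $\cL\cap U_{-n-m}$, $n\geq m$, all have index at most $|W:U|\,s^{2m}$ in $\cL$. Being nested, they are eventually equal to their intersection $\cL\cap U_-$, which therefore has finite index in $\cL$.

Choose a finite set $E\subseteq\cL$ with $\cL\subseteq EU_-$. Since $E\subseteq U_{--}$, there is $k$ with $\alpha^k(E)\subseteq U_-$, and then $\cL=\alpha^k(\cL)\subseteq\alpha^k(E)\alpha^k(U_-)\subseteq U_-$.
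\end{proof}

The two conditions for tidiness below may now be read off.

\begin{lemma}
\label{lem:below}
If $U$ is tidy above and $\cL_U\leq U$, then $U$ is tidy below.
\end{lemma}
\begin{proof}
Since $\alpha(\cL_U)=\cL_U\leq U$, choosing successive preimages in $\cL_U$ shows that $\cL_U\leq U_+$.

Let $x\in U_{++}\cap U$ and write $x=x_+x_-$ with $x_\pm\in U_\pm$. Then $x_-=x_+^{-1}x$ belongs to $U_{++}\cap U_-\leq\cL_U\leq U_+$. Hence $U_{++}\cap U=U_+$, and \TBo\ follows from Lemma~\ref{lem:top}(\ref{top:closed}).

The kernel of $\alpha$ lies in $U_{--}$, and so $U_{++}\cap\ker\alpha\leq\cL_U\leq U_+$. The kernel of the restriction of $\alpha$ to $\alpha^{n+1}(U_+)$ is thus contained in $\alpha^n(U_+)$. Applying $\alpha$ therefore preserves the index $[\alpha^{n+1}(U_+):\alpha^n(U_+)]$, which gives \TBt.
\end{proof}

\section{Tidy subgroups are minimizing}
\label{sec:converse}

If $U$ is tidy, the groups $\alpha^n(U_+)$ spread over the cosets of every compact, open subgroup $V$ at the same exponential rate. That rate is a lower bound for $d(V)$.

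\begin{proposition}
\label{prop:converse}
If $U$ is tidy, then $d(U)=[\alpha(U_+):U_+]=s$.
\end{proposition}
\begin{proof}
Put $q=[\alpha(U_+):U_+]$. By \TA, $\alpha(U)=\alpha(U_+)\alpha(U_-)\subseteq\alpha(U_+)U$. Hence $d(U)=|\alpha(U_+):U|=q$, by Lemma~\ref{lem:basic}.

Let $V$ be any compact, open subgroup. By \TBo\ the group $V\cap U_{++}$ is compact, and so Lemma~\ref{lem:top}(\ref{top:baire}) gives $k$ with $V\cap U_{++}\leq\alpha^k(U_+)$. For $n\geq k$ it follows from \TBt, \eqref{eq:triangle} and~\eqref{eq:image} that
\begin{equation}
\label{eq:lower}
q^{\,n-k}=[\alpha^n(U_+):\alpha^k(U_+)]\leq|\alpha^n(U_+):V|\leq|U_+:V|\,|\alpha^n(V):V|.
\end{equation}
On the other hand, \eqref{eq:triangle} and~\eqref{eq:image} give
\begin{equation}
\label{eq:upper}
|\alpha^n(V):V|\leq\prod_{j=0}^{n-1}|\alpha^{j+1}(V):\alpha^j(V)|\leq d(V)^n.
\end{equation}
Taking $n$th roots and letting $n\to\infty$ shows that $q\leq d(V)$. As $V$ was arbitrary, $d(U)=q=s$.
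\end{proof}

\begin{proof}[Proof of the main theorem]
A minimizing subgroup is tidy above by Proposition~\ref{prop:above}, and is then tidy below by Proposition~\ref{prop:count} and Lemma~\ref{lem:below}. The converse and the formula for $s(\alpha)$ are Proposition~\ref{prop:converse}.
\end{proof}

\section{Further properties of the scale and of tidy subgroups}
\label{sec:further}

Two other results of~\cite{Wi15} follow from the same arguments. The first is the extension to endomorphisms of M\"oller's formula.

\begin{corollary}
For every compact, open subgroup $V$,
$$
s(\alpha)=\lim_{n\to\infty}[\alpha^n(V):\alpha^n(V)\cap V]^{1/n}.
$$
Consequently $s(\alpha^j)=s(\alpha)^j$ for all $j\geq1$.
\end{corollary}
\begin{proof}
Let $U$ be minimizing, and hence tidy. Then~\eqref{eq:lower} holds with $q=s$, while \eqref{eq:triangle}, \eqref{eq:image} and~\eqref{eq:upper} give
$$
|\alpha^n(V):V|\leq|V:U|\,|\alpha^n(U):U|\,|U:V|\leq|V:U|\,|U:V|\,s^n.
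$$
This proves the formula. Applying it to $\alpha^j$ proves the last claim.
\end{proof}

The second shows that the theorem also holds with the definition of tidiness below that is adopted in~\cite{BT,Wi25}.

\begin{corollary}
Let $U$ be tidy above. Then $U$ is tidy below if and only if $U_{--}$ is closed.
\end{corollary}
\begin{proof}
If $U$ is tidy, then it is minimizing, and $U_+\cap U_{--}\leq\cL_U\leq U_-$ by Proposition~\ref{prop:count}. Hence $U\cap U_{--}=(U_+\cap U_{--})U_-=U_-$, and $U_{--}$ is closed by Lemma~\ref{lem:top}(\ref{top:closed}).

If $U_{--}$ is closed, then it contains the closure of $\cL_U$, which is compact by Proposition~\ref{prop:L}. Lemma~\ref{lem:top}(\ref{top:baire}) gives $n$ with $\cL_U\leq\alpha^{-n}(U_-)$. Then $\cL_U=\alpha^n(\cL_U)\leq U_-$, and Lemma~\ref{lem:below} applies.
\end{proof}

\end{document}
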